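\documentclass[12pt]{article}

\usepackage{amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ceil}[1]{\left\lceil {#1} \right\rceil}
\newcommand{\floor}[1]{\left\lfloor {#1} \right\rfloor}

\begin{document}

\title{Range Medians with One Split per Query}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Har-Peled and Muthukrishnan proved that the medians of $k$
    intervals in an array of $n$ items can be found in
    $O(n\log k + k\log k\log n)$ time, and that $\Omega(n\log k)$
    comparisons are necessary. We give short proofs of both bounds.
    Our algorithm answers the $j$th query in $O(n/j + \log j\log n)$
    worst-case time, so the upper bound is a harmonic sum and needs no
    amortization. The lower bound follows by taking the entrywise
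    maximum of two inputs.
\end{abstract}


\section{Introduction}

The median of $n$ items is the $\ceil{n/2}$th smallest of them, and it
can be found in linear time~\cite{BFPRT}. This paper concerns the cost
of finding the medians of many intervals of one array.

\paragraph{The $k$-range-medians Problem.}
We are given an unsorted array $S[1..n]$ and intervals
$Q_1,\ldots,Q_k$ of positions, which may overlap. For each
$Q_j=[l_j,r_j]$ we must report the median of $S[l_j..r_j]$. Items can
be inspected only by comparing them. In the \emph{online} version, $k$
is unknown, and each query must be answered before the next is seen.

\medskip

Krizanc, Morin and Smid~\cite{KMS} introduced data structures for such
queries. Har-Peled and Muthukrishnan~\cite{HM} studied the total cost
of $k$ queries, preprocessing included, and proved
Theorem~\ref{thm:main} below. We know of the following proofs of its
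two halves.
\begin{itemize}
    \item The algorithm of~\cite{HM} partially sorts pieces of the
    array, merges them up a tree, and selects from unions of partially
    sorted arrays. To work online, it guesses $k$ and rebuilds when
    the guess is exceeded.

    \item Gfeller and Sanders~\cite{GS,BGJS} gave a much simpler
    algorithm, with the better bound $O(n\log k+k\log n)$. It splits
    the items recursively by value, and a query descends the resulting
    tree by counting. (Gagie, Puglisi and Turpin~\cite{GPT} use the
    same descent on wavelet trees.) As in deferred data
    structuring~\cite{KMR}, a node is split when a query first visits
    it. Even a late query can then cost $\Theta(n)$, so the analysis
    is amortized. It charges each query according to the first level
    at which it splits a node, and bounds how often each level can be
    charged.

    \item The lower bound of~\cite{HM} is a reduction from selecting
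    $k$ equally spaced ranks. That problem is handled by perturbing
    two inputs, deforming one continuously into the other, and
    applying Stirling's formula. (The last calculation needs a
    correction, as noted in~\cite{GS}.) One can instead use the bound
    of Dobkin and Munro~\cite{DM} for multiple selection. Its usual
    proof shows that selection also partitions the input, and
    subtracts the cost of sorting the parts from the cost of sorting
    everything. This loses an additive $O(n)$, so small $k$ needs a
    separate argument.
\end{itemize}

We give a new proof of the theorem, including its online form.

\begin{theorem}[\cite{HM}]\label{thm:main}
    For all $n,k\ge 2$, the $k$-range-medians problem can be solved
    deterministically and online in $O(n\log k+k\log k\log n)$ time.
    For $k\le n^2$, every comparison algorithm for it makes
    $\Omega(n\log k)$ comparisons in the worst case, even if the
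    intervals are nested and known in advance.
\end{theorem}

The condition $k\le n^2$ holds whenever the queries are distinct. Some
such condition is necessary, since no comparisons are needed once $S$
is sorted. The proof in~\cite{HM} assumes $k<n$.

Our algorithm keeps the tree and the descent of~\cite{GS}. The change
is that the queries no longer decide what is built: \emph{the $j$th
query splits the $j$th node} in breadth-first order, whether it visits
that node or not. All leaves then have size $O(\ceil{n/j})$, so the
query can finish by brute force. This removes the amortized analysis
and gives a worst-case bound for each query, which the algorithms
of~\cite{HM,GS} do not meet. The general idea of attaching a limited
amount of indexing work to each query is known in databases as
progressive indexing~\cite{HRMM}.

Our lower bound exhibits inputs that must all reach different leaves of
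the decision tree. Counting leaves is a standard approach to selection
problems~\cite{FG}. From~\cite{HM} we take the use of prefix queries on
a padded array, and the idea of combining two inputs that reach the
same leaf. Combining them by a maximum removes the deformation argument,
and our choice of inputs makes the count immediate for every $k\ge2$.

Logarithms are binary. We assume that the items are distinct, breaking
ties by position if necessary.


\section{The Lower Bound}

Fix $n$ and the queries. An algorithm is then a binary decision tree.
Each internal node compares two entries of the array, and each leaf
names the positions of the medians. The following claim is a form of
the classical fact that finding a median also reveals which items lie
below it.

\begin{claim}\label{claim:max}
    Suppose $[1,2r]$ is one of the queries. Let $B$ and $C$ be
    permutations of $1,\ldots,n$, each holding the values
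    $1,\ldots,2r$ in its first $2r$ positions. If $B$ and $C$ reach
    the same leaf, then
    $\{i : B[i]\le r\}=\{i : C[i]\le r\}$.
\end{claim}

\begin{proof}
    For this query the leaf names a position $p$ with $B[p]=C[p]=r$.
    Define a third input by
    \[
        D[i]=\max\bigl(B[i],\; C[i]-\tfrac12\bigr),
    \]
    where the shift by $\frac12$ keeps the entries distinct. If
    $B[i]<B[i']$ and $C[i]<C[i']$, then $D[i]<D[i']$. So $D$ reaches
    the same leaf, and $D[p]=r$ is the median of $D[1..2r]$. Hence
    there are $r$ positions $i$ with $D[i]\le r$. Each of them has
    both $B[i]\le r$ and $C[i]\le r$. The two sets in the claim thus
    share $r$ elements, and each has size $r$.
\end{proof}

\begin{lemma}\label{lem:lower}
    Let $n\ge 8$ and $q=\min(k,\floor{n/4})$. There are $k$ nested
    queries that require at least $(n/16)\log q$ comparisons in the
    worst case.
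\end{lemma}

\begin{proof}
    Let $b=\floor{n/(4q)}$ and $m=bq$, so that $n/8\le m\le n/4$. Put
    $r_t=m+tb$. The queries are $[1,2r_t]$ for $t=1,\ldots,q$, with
    the last one repeated if $k>q$.

    Start with the sorted array $1,\ldots,n$. View positions
    $m+1,\ldots,2m$ as a table with $q$ rows and $b$ columns, where
    row $t$ holds $r_{t-1}+1,\ldots,r_t$. Permuting each column
    independently gives $(q!)^b$ inputs. Since $2m<2r_t\le n$, each of
    them holds the values $1,\ldots,2r_t$ in its first $2r_t$
    positions.

    Any two of these inputs differ at some position $i$, say
    $B[i]<C[i]$. These two values started in the same column, and
    therefore in different rows. So $B[i]\le r_t<C[i]$ for some $t$,
    and by Claim~\ref{claim:max} the two inputs reach different
    leaves. As $q!\ge q^{q/2}$, the depth of the tree is at least
    $b\log(q!)\ge (m/2)\log q\ge (n/16)\log q$.
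\end{proof}

For $k\le n^2$ we have $\log q=\Omega(\log k)$, which gives the lower
bound of Theorem~\ref{thm:main}.


\section{Our Algorithm}

The only outside result we use is linear-time selection, on which
\cite{HM} and~\cite{GS} also rely.

\begin{theorem}[\cite{BFPRT}]\label{thm:select}
    Given $s$ items and $1\le p\le s$, the $p$th smallest item can be
    found deterministically in $O(s)$ time.
\end{theorem}

\subsection{The Main Algorithm}

A \emph{list} is an array of items of $S$, each tagged with its
position in $S$, and stored in order of position. For a list $A$ and an
interval $Q$, let $A\cap Q$ denote the items of $A$ whose positions lie
in $Q$. They are consecutive in $A$, so two binary searches find
$|A\cap Q|$ in $O(\log n)$ time.

We start with the single list $A_1=S$. When the $j$th query $Q$
arrives, the lists $A_1,\ldots,A_{2j-1}$ exist, and we do the
following.
\begin{enumerate}
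    \item \textbf{Split.} Copy the $\ceil{|A_j|/2}$ smallest items of
    $A_j$ to a new list $A_{2j}$, and the others to a new list
    $A_{2j+1}$. (Lists may be empty.)

    \item \textbf{Descend.} Set $v=1$ and $p=\ceil{|Q|/2}$. While
    $v\le j$, compute $c=|A_{2v}\cap Q|$ and set
    \[
        (v,p)\leftarrow
        \begin{cases}
            (2v,\;p)     & \text{if } p\le c,\\
            (2v+1,\;p-c) & \text{otherwise.}
        \end{cases}
    \]

    \item \textbf{Select.} Report the $p$th smallest item of
    $A_v\cap Q$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
    The $j$th query is answered correctly, in
    $O(n/j+\log j\log n)$ time in the worst case.
\end{lemma}

\begin{proof}
    Throughout Step~2, the desired median is the $p$th smallest item
    of $A_v\cap Q$. This is true for $v=1$. It remains true because
    $A_{2v}\cap Q$ consists of the $c$ smallest items of $A_v\cap Q$,
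    and $A_{2v+1}\cap Q$ consists of the rest. So the answer is
    correct.

    Each iteration at least doubles $v$, so Step~2 takes
    $O((1+\log j)\log n)$ time and ends with $v>j$. Any list $A_u$
    arises from $S$ by $\floor{\log u}$ halvings, so
    \[
        |A_u|\le\ceil{n/2^{\floor{\log u}}}\le\ceil{2n/u}.
    \]
    Steps~1 and~3 each need one scan and one use of
    Theorem~\ref{thm:select}, within $A_j$ and $A_v$ respectively.
    Both therefore take $O(1+n/j)$ time.
\end{proof}

The first $k$ queries thus take
\[
    \sum_{j=1}^{k} O\Bigl(\frac nj+\log j\log n\Bigr)
    = O(n\log k+k\log k\log n)
\]
time. This completes the proof of Theorem~\ref{thm:main}.

\subsection{A Faster Variant}

The sharper running time of~\cite{GS} is not needed for
Theorem~\ref{thm:main}, but we can recover it by replacing the binary
searches with prefix counts, as in~\cite{GS,GPT}. When splitting $A_v$,
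record for each $i$ the number $P_v[i]$ of its first $i$ entries that
go to $A_{2v}$. During the descent, maintain a pair $(x,y)$ such that
$A_v\cap Q$ occupies entries $x+1,\ldots,y$ of $A_v$. For $Q=[l,r]$ it
starts as $(l-1,r)$. Then $c=P_v[y]-P_v[x]$, and the next pair is
$(P_v[x],P_v[y])$ in $A_{2v}$, or $(x-P_v[x],\,y-P_v[y])$ in
$A_{2v+1}$.

An iteration now takes constant time, so the $j$th query costs
$O(n/j+\log j)$. For $j>n$, skip Step~1 and run Step~2 with $n$ in
place of $j$, so that the query costs $O(\log n)$. The total is
$O((n+k)\log\min(n,k))$, which is optimal for $k=O(n)$ by
Lemma~\ref{lem:lower}.


\section{Concluding Remarks}

The term $n\log k$ in the cost of range medians can be read as
$n+n/2+\cdots+n/k$, with the $j$th query paying the $j$th summand. We
end with three comments.
\begin{itemize}
    \item The median enters the algorithm only through the initial
    value of $p$. Each query may therefore ask for any rank.

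    \item The inputs of Lemma~\ref{lem:lower} reach distinct leaves,
    and $N$ leaves of a binary tree have average depth at least
    $\log N$. So the same bound holds for the expected number of
    comparisons of a randomized algorithm that never errs.

    \item Our lists take $O(n\log k+k)$ space. Gfeller and
    Sanders~\cite{GS} achieve $O(n)$ words using succinct bit vectors.
    Theorem~\ref{thm:main} makes no claim about space, and we have not
    tried to reduce it.
\end{itemize}


\end{document}
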